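\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\cP{\mathcal P}
\newcommand{\lez}{\trianglelefteq}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\js}{Jc}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Positivity of diagonal Jacobi-Stirling numbers]{Real zeros of Jacobi-Stirling descent polynomials and positivity of diagonal Jacobi-Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Refining a theorem of Lin and Zeng, we study the derivatives in $z$ of the diagonal sequences of Jacobi-Stirling numbers. For $z\geq0$ and $0\leq i<k$, we prove that
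$$\bigl\{\partial_z^i\JS(k+n,n;z)\bigr\}_{n\geq0}$$
is a P\'olya frequency sequence if and only if $z$ is at most the smallest zero of the $i$-th derivative of $(z-1)(z-2)\cdots(z-k)$. The same holds for the numbers of the first kind with $z$ replaced by $-z$. The case $z=0$ settles the conjecture of Gessel, Lin and Zeng that all Jacobi-Stirling descent polynomials have only real zeros. We also show that consecutive descent polynomials interlace, and we count the negative zeros of the diagonal generating functions for every $z\geq0$.
\end{abstract}

\maketitle

\section{Introduction}

The recurrences
\begin{align}
\js(n,k;z)&=\js(n-1,k-1;z)+(n-1)(n-1+z)\js(n-1,k;z),\label{eq:jc}\\
\JS(n,k;z)&=\JS(n-1,k-1;z)+k(k+z)\JS(n-1,k;z)\label{eq:js}
\end{align}
for $n,k\geq1$ define the \emph{Jacobi-Stirling numbers} of the first and second kinds. Both arrays equal $1$ at $(0,0)$ and vanish at $(j,0)$ and $(0,j)$ for $j\geq1$. They come from the powers of the Jacobi differential operator~\cite{EKLWY}, and for $z=1$ they are the Legendre-Stirling numbers.

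We first fix some terminology. A real sequence $\{a_n\}_{n\geq0}$ is a \emph{P\'olya frequency sequence}, or PF sequence, if no minor of the matrix $(a_{j-i})_{i,j\geq0}$ is negative, where $a_n=0$ for $n<0$. Let $f$ and $g$ be polynomials with positive leading coefficients and only real zeros, and write $r_1(f)\leq r_2(f)\leq\cdots$ for the zeros of $f$. We say that $f$ \emph{interlaces} $g$, written $f\prec g$, if $\deg g=\deg f+1$ and
$$r_1(g)\leq r_1(f)\leq r_2(g)\leq r_2(f)\leq\cdots.$$

Extending a result of Egge~\cite{Egge} for $z=1$, Lin and Zeng~\cite[Theorem~1.1]{LZ} proved that, for $k\geq1$, the diagonals $\{\JS(k+n,n;z)\}_{n\geq0}$ and $\{\js(k+n,n;z)\}_{n\geq0}$ are both PF sequences exactly when $-1\leq z\leq1$. The terms of these diagonals are polynomials in $z$ of degree at most $k$, and one may ask the same question about their Taylor coefficients
$$
f_{k,i}(n;z)=\frac1{i!}\,\partial_z^i\JS(k+n,n;z),\qquad
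g_{k,i}(n;z)=\frac1{i!}\,\partial_z^i\js(k+n,n;z).
$$
For $0\leq i\leq k$ we define $A_{k,i}(x;z)$ by
\begin{equation}\label{eq:A}
\sum_{n\geq0}f_{k,i}(n;z)x^n=\frac{A_{k,i}(x;z)}{(1-x)^{3k-i+1}}.
\end{equation}
It is a polynomial in $x$ of degree at most $2k-i$; see Table~\ref{tab} for examples.

\begin{table}[ht]
\caption{The polynomials $A_{k,i}(x;z)$ for $k\leq2$}\label{tab}
\begin{tabular}{cc|l}
$k$&$i$&$A_{k,i}(x;z)$\\ \hline
$1$&$0$&$(1+z)x+(1-z)x^2$\\
&$1$&$x$\\
$2$&$0$&$(1+z)^2x+(14+10z)x^2+(21-6z-3z^2)x^3+2(1-z)(2-z)x^4$\\
&$1$&$(2+2z)x+(12+2z)x^2+(6-4z)x^3$\\
&$2$&$x+2x^2$
\end{tabular}
\end{table}

The polynomials $A_{k,i}(x):=A_{k,i}(x;0)$ are the \emph{Jacobi-Stirling descent polynomials}. Gessel, Lin and Zeng~\cite[Theorem~2]{GLZ} showed that $A_{k,i}(x)/x$ counts by descents the Jacobi-Stirling permutations of order $k$ with $i$ barred letters deleted. They conjectured that $A_{k,i}(x)$ has only real zeros~\cite[Conjecture~15]{GLZ}, that is, that $\{f_{k,i}(n;0)\}_{n\geq0}$ is a PF sequence. The polynomial $A_{k,i}(x)$ is a sum of $\binom ki$ polynomials, each of which is real-rooted by a theorem of Brenti~\cite{Brenti}; this covers $i=0$ and $i=k$. Recently Ma and Wang~\cite[Theorem~2]{MW} proved the conjecture for $i\in\{1,2,3,k-2,k-1\}$ by finding a common interlacer of the summands. To our knowledge, the other cases have remained open.

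Put
$$P_k(z)=(z-1)(z-2)\cdots(z-k),$$
and for $0\leq i<k$ let $\rho_{k,i}$ be the smallest zero of the derivative $P_k^{(i)}$. By Rolle's theorem,
$$1=\rho_{k,0}<\rho_{k,1}<\cdots<\rho_{k,k-1}=\frac{k+1}2.$$
Our main result treats all orders of differentiation on the half-line $z\geq0$.

\begin{theorem}\label{th:PF}
Let $0\leq i<k$ and $z\geq0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\{f_{k,i}(n;z)\}_{n\geq0}$ is a PF sequence;
\item[(ii)] $\{g_{k,i}(n;-z)\}_{n\geq0}$ is a PF sequence;
\item[(iii)] $z\leq\rho_{k,i}$.
\end{itemize}
\end{theorem}

For $i=0$ the threshold is the value $1$ found by Lin and Zeng. For $i=k$ the two sequences do not depend on $z$, and they are PF sequences by the next theorem. That theorem is the key to the whole paper and contains the conjecture of Gessel, Lin and Zeng.

\begin{theorem}\label{th:GLZ}
For $k\geq1$ and $0\leq i\leq k$, the zeros of $A_{k,i}(x)$ are real, simple and nonpositive. Moreover,
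$$A_{k,k}(x)\prec A_{k,k-1}(x)\prec\cdots\prec A_{k,0}(x).$$
\end{theorem}

In particular, the coefficients of every $A_{k,i}(x)$ are log-concave and unimodal. Beyond the threshold $\rho_{k,i}$ we can still count the negative zeros. Let $m_{k,i}(z)$ be the number of zeros of $P_k^{(i)}$ in $(-\infty,z]$.

\begin{theorem}\label{th:count}
For $k\geq1$, $0\leq i\leq k$ and $z\geq0$, the polynomial $A_{k,i}(x;z)$ has exactly $2k-i-1-m_{k,i}(z)$ negative zeros, all of them simple.
\end{theorem}

\begin{remark}
The theorem of Lin and Zeng also covers $-1\leq z<0$. We expect the sequences in Theorem~\ref{th:PF} to be PF on this interval for every $i$, but we have not proved this; see Section~\ref{sec:open}.
\end{remark}

The paper proceeds as follows. Section~\ref{sec:gf} expresses the diagonal generating functions through differential operators. In Section~\ref{sec:real} we prove Theorem~\ref{th:GLZ}. There we do not compare the $\binom ki$ summands with each other. We write their sum as a sum of words in two operators, and bound its zeros from one side by removing the first letter of each word and from the other side by removing the last. In Section~\ref{sec:PF} we pass from $z=0$ to $z>0$ by applying Descartes' rule of signs in both variables, which gives Theorems~\ref{th:PF} and~\ref{th:count}.

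\section{Generating functions of diagonal Jacobi-Stirling numbers}\label{sec:gf}

We shall recognize PF sequences by the following special case of \cite[Theorem~4.5.3]{Brenti}.

\begin{lemma}\label{le:PF}
Suppose that $\sum_{n\geq0}a_nx^n=A(x)/(1-x)^d$, where $d\geq1$ and $A$ is a real polynomial with $A(1)>0$. Then $\{a_n\}_{n\geq0}$ is a PF sequence if and only if all zeros of $A$ are real and nonpositive.
\end{lemma}

As is usual for polynomial sequences (cf.~\cite{Brenti,Wagner}), we work in the variable $y=x/(1-x)$. This substitution maps $(-\infty,0]$ increasingly onto $(-1,0]$. Set
$$
X=y,\qquad Y=1+y=\frac1{1-x},\qquad \theta=x\frac{d}{dx}=XY\frac{d}{dy}.
$$
We also write $X$ and $Y$ for the operators of multiplication by these polynomials. Let
$$
F_k(y;z)=\sum_{n\geq0}\JS(k+n,n;z)x^n,\qquad F_{k,i}(y;z)=\frac1{i!}\,\partial_z^iF_k(y;z).
$$
Then $F_0=Y$, and \eqref{eq:js} gives $(1-x)F_k=\theta(\theta+z)F_{k-1}$. Hence
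\begin{equation}\label{eq:F}
F_k(y;z)=\bigl(Y\theta(\theta+z)\bigr)^k\,Y.
\end{equation}

\begin{lemma}\label{le:ends}
Let $k\geq1$ and $0\leq i\leq k$. Then $F_{k,i}(y;z)$ is a polynomial in $y$ of degree $3k-i+1$ with positive leading coefficient, and
\begin{align}
F_k(y;z)&=(1+z)^ky+O(y^2)&&(y\to0),\label{eq:at0}\\
F_k(y;z)&=(-1)^kk!\,P_k(z)Y^{k+1}+O(Y^{k+2})&&(y\to-1).\label{eq:at1}
\end{align}
Moreover, $A_{k,i}(x;z)$ has degree at most $2k-i$ in $x$, $A_{k,i}(0;z)=0$ and $A_{k,i}(1;z)>0$.
\end{lemma}

\begin{proof}
On nonconstant polynomials, $Y$ and $\theta$ raise the degree by one and keep the sign of the leading coefficient. By \eqref{eq:F}, the coefficient of $z^j$ in $F_k$ therefore has degree $3k-j+1$ and positive leading coefficient. This proves the first claim. The two expansions follow by induction from $\theta y=\theta Y=y+y^2$ and $\theta Y^m=-mY^m+mY^{m+1}$. Thus $F_{k,i}$ vanishes at $y=0$ and has the form $\sum_{j=k+1}^{3k-i+1}c_jY^j$ with $c_{3k-i+1}>0$. So $A_{k,i}=\sum_jc_j(1-x)^{3k-i+1-j}$ has the stated properties.
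\end{proof}

The negative zeros of $A_{k,i}(x;z)$ correspond, with their multiplicities, to the zeros of $F_{k,i}(y;z)$ in $(-1,0)$.

Let $e_k$ be the $k$-th elementary symmetric function, and put
$$
E_{k,M}(z)=e_k(w_1,\ldots,w_M),\qquad w_j=j(j-z).
$$
For $M\geq1$ we have
\begin{equation}\label{eq:E}
E_{k,M}=E_{k,M-1}+w_ME_{k-1,M-1}.
\end{equation}
Comparison with \eqref{eq:jc} shows that $\js(k+n,n;-z)=E_{k,k+n-1}(z)$ for $k\geq1$; see~\cite{Mongelli}. The next lemma restates the reciprocity between the two kinds of numbers~\cite[Proposition~8]{GLZ}.

\begin{lemma}\label{le:rec}
For $k\geq1$ and $0\leq i\leq k$,
\begin{equation}\label{eq:rec}
\sum_{n\geq0}g_{k,i}(n;-z)x^n
=\frac{(-1)^i}{i!}\sum_{M\geq k}E^{(i)}_{k,M}(z)x^{M-k+1}
=\frac{x^{2k-i+1}A_{k,i}(1/x;z)}{(1-x)^{3k-i+1}}.
\end{equation}
\end{lemma}

\begin{proof}
The first equality is clear. We have $\theta(\theta+z)x^{-M}=w_Mx^{-M}$. By \eqref{eq:E} and induction on $k$, the expansion of $F_k$ at $x=\infty$ is therefore $(-1)^{k+1}\sum_{M\geq k}E_{k,M}(z)x^{-M-1}$. Now differentiate $i$ times in $z$, replace $x$ by $1/x$, and use \eqref{eq:A}.
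\end{proof}

\section{Real zeros of Jacobi-Stirling descent polynomials}\label{sec:real}

Let $\cP_d$ be the set of real polynomials in $y$ of degree $d$ with positive leading coefficient and all zeros in $[-1,0]$. For real-rooted polynomials $f$ and $g$ of equal degree with positive leading coefficients, we write
$$
f\lez g\quad\text{if}\quad r_j(f)\leq r_j(g)\ \text{ for all }j.
$$
Unlike interlacing, this relation is transitive. Recall that if $h$ is real-rooted with positive leading coefficient, then $h\prec f$ if and only if
\begin{equation}\label{eq:pick}
\frac{f(y)}{h(y)}=\alpha y+\beta-\sum_j\frac{c_j}{y-r_j(h)}
\quad\text{with $\alpha>0$, $\beta\in\R$ and all $c_j\geq0$.}
\end{equation}
In that case $f/h$ has positive derivative on $\R$ away from its poles. Parts (i)--(iii) of the next lemma are classical; see for instance \cite{CS,RS}.

\begin{lemma}\label{le:basic}
\leavevmode
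\begin{itemize}
\item[(i)] If $f\in\cP_d$ and $g\in\cP_{d+1}$, then $f\prec g$ if and only if $Yf\lez g\lez Xf$.
\item[(ii)] If $h\prec f$, then $h\prec f-\lambda h$ for all real $\lambda$, and each $r_j(f-\lambda h)$ is nondecreasing in $\lambda$.
\item[(iii)] If $h\prec f$ and $h\prec g$, then $h\prec f+g$. If also $f\lez g$, then $f\lez f+g\lez g$.
\item[(iv)] If $f\in\cP_d$ and $d\geq1$, then $\theta f\in\cP_{d+1}$, $f\prec\theta f$ and $Y\theta f\lez\theta Yf$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) restates the definition. Part (ii) and the first claim in (iii) follow from \eqref{eq:pick}. For the second claim in (iii) we may assume, by continuity, that both interlacings are strict. On the $j$-th of the intervals into which the zeros of $h$ cut $\R$, both $f/h$ and $g/h$ then increase from $-\infty$ to $+\infty$. So their sum vanishes between $r_j(f)$ and $r_j(g)$.

In (iv), the first two claims follow from $\theta f=XYf'$ and $f'\prec f$. Since $f'$ interlaces both $Yf'$ and $f$, and $Yf'\lez f$, part (iii) gives $Yf'\lez Yf'+f=(Yf)'$. Multiplying by $XY$ gives the last claim.
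\end{proof}

Call a linear operator $T$ on $\R[y]$ \emph{admissible} if, for some $m\geq0$, it maps $\cP_d$ into $\cP_{d+m}$ for every $d\geq1$. Call it \emph{monotone} if, in addition,
$$
f\lez g\ \Longrightarrow\ Tf\lez Tg\qquad\text{and}\qquad f\prec g\ \Longrightarrow\ Tf\prec Tg
$$
for all $f,g\in\bigcup_{d\geq1}\cP_d$. The operator $Y$ is monotone, and so is any product of monotone operators. For admissible $S$ and $T$ we write $S\lez T$ if $Sf\lez Tf$ for all $f\in\bigcup_{d\geq1}\cP_d$. Such an inequality may be multiplied on the right by an admissible operator and on the left by a monotone one. In this notation, Lemma~\ref{le:basic} gives
\begin{equation}\label{eq:comm}
Y\lez\theta\lez X\qquad\text{and}\qquad Y\theta\lez\theta Y.
\end{equation}

The following criterion reduces monotonicity to two commutation inequalities.

\begin{lemma}\label{le:crit}
Let $T$ be an admissible operator such that
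$$T1=0,\qquad YT\lez TY,\qquad T\theta\lez\theta T.$$
Then $T$ is monotone. In particular, $\theta$ is monotone.
\end{lemma}

\begin{proof}
For $d\geq1$ consider the statements
\begin{itemize}
\item[$(a_d)$] $Tf\lez Tg$ whenever $f,g\in\cP_d$ and $f\lez g$;
\item[$(b_d)$] $Th\prec T(Yh)$ for all $h\in\cP_d$.
\end{itemize}
Statement $(a_1)$ holds because $T(y-c)$ does not depend on $c$.

Assume $(a_d)$. We prove $(b_d)$ by induction on the number of zeros of $h$ different from $-1$. First let $h=Y^d$. Since $Xh=\theta h/d$, we have
$$T(Xh)\lez\theta Th\lez X\,Th.$$
On the other hand, $h\lez XY^{d-1}$, so $(a_d)$ and $YT\lez TY$ give
$$Y\,Th\lez Y\,T(XY^{d-1})\lez T(Xh).$$
Thus $Th\prec T(Xh)$, and by Lemma~\ref{le:basic}(ii) we get $Th\prec T(Xh)+Th=T(Yh)$.

Next let $h=(y-c)h_0$ with $-1<c\leq0$, and put $h_1=Yh_0$. By induction, $Th_1\prec T(Yh_1)$. As $Yh=Yh_1-(1+c)h_1$, Lemma~\ref{le:basic}(ii) gives $Th_1\prec T(Yh)$. Also $Th_1\lez Th$ by $(a_d)$. Therefore
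$$Y\,Th\lez T(Yh)\lez X\,Th_1\lez X\,Th,$$
which proves $(b_d)$.

Now $(b_d)$ and Lemma~\ref{le:basic}(ii) show that, for $h\in\cP_d$, the polynomial
$$T\bigl((y-c)h\bigr)=T(Yh)-(1+c)Th$$
is interlaced by $Th$, and that its zeros are nondecreasing in $c$. Raising the zeros of a polynomial in $\cP_{d+1}$ one at a time, we obtain $(a_{d+1})$. So $(a_d)$ and $(b_d)$ hold for all $d\geq1$.

Finally, if $f\in\cP_d$, $g\in\cP_{d+1}$ and $f\prec g$, then
$$Y\,Tf\lez T(Yf)\lez Tg\lez T(Xf)\lez X\,Tf,$$
that is, $Tf\prec Tg$. The operator $\theta$ satisfies the hypotheses by \eqref{eq:comm}.
\end{proof}

Define operators $W_{r,i}$ and $K_{r,i}$ by $W_{0,0}=1$ and, for $k\geq1$,
$$
\bigl(Y\theta(\theta+z)\bigr)^k=\sum_{r+i=k}z^iW_{r,i},\qquad
\bigl(Y\theta(\theta+z)\bigr)^{k-1}Y(\theta+z)=\sum_{r+i=k}z^iK_{r,i}.
$$
An operator with a negative index is zero. Thus $W_{r,i}$ is the sum of all words with $r$ letters $Y\theta^2$ and $i$ letters $Y\theta$, and $W_{r,i}=K_{r,i}\theta$ for $r+i\geq1$. Splitting off the first factor or the last one, we get
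\begin{align}
K_{r,i}&=Y\theta\,(\theta K_{r-1,i}+K_{r,i-1})&&(r+i\geq2),\label{eq:left}\\
K_{r,i}&=W_{r-1,i}Y\theta+W_{r,i-1}Y&&(r+i\geq1).\label{eq:right}
\end{align}

\begin{proposition}\label{pr:main}
Let $k\geq1$. The operators $K_{r,i}$ with $r+i=k$ are admissible. If $r,i\geq1$ and $r+i=k+1$, then
\begin{equation}\label{eq:sand}
K_{r-1,i}\,\theta\lez K_{r,i-1}\lez\theta K_{r-1,i}
\end{equation}
and
\begin{equation}\label{eq:int}
K_{r-1,i}f\prec K_{r,i-1}f\qquad\text{for all }f\in\cP_d,\ d\geq1.
\end{equation}
\end{proposition}

\begin{proof}
For $k=1$ we have $K_{0,1}=Y$ and $K_{1,0}=Y\theta$, and the claims follow from Lemma~\ref{le:basic}(iv). Assume that the proposition holds for some $k\geq1$. We deduce it for $k+1$ in three steps. Throughout, $f$ is an arbitrary element of $\bigcup_{d\geq1}\cP_d$.

\smallskip
\emph{Step 1: the first letter.} We claim that, for $r+i=k+1$, the operator $K_{r,i}$ is admissible and
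\begin{equation}\label{eq:L}
Y\theta K_{r,i-1}\lez K_{r,i}\quad(i\geq1),\qquad
K_{r,i}\lez Y\theta^2K_{r-1,i}\quad(r\geq1).
\end{equation}
If $r=0$ or $i=0$, the relevant inequality is an equality by \eqref{eq:left}. Let $r,i\geq1$. By \eqref{eq:int} and Lemma~\ref{le:basic}(iv), the polynomial $K_{r-1,i}f$ interlaces both $K_{r,i-1}f$ and $\theta K_{r-1,i}f$. So \eqref{eq:sand} and Lemma~\ref{le:basic}(iii) give
$$K_{r,i-1}f\lez(\theta K_{r-1,i}+K_{r,i-1})f\lez\theta K_{r-1,i}f.$$
In particular, the middle polynomial has all its zeros in $[-1,0]$. Applying the monotone operator $Y\theta$ proves the claim.

\smallskip
\emph{Step 2: the last letter.} We claim that the operators $W_{0,k},W_{1,k-1},\ldots,W_{k,0}$ are monotone and that, for $r+i=k+1$,
\begin{equation}\label{eq:R}
W_{r-1,i}Y\theta\lez K_{r,i}\quad(r\geq1),\qquad
K_{r,i}\lez W_{r,i-1}Y\quad(i\geq1).
\end{equation}
If $r=0$ or $i=0$, the relevant inequality is an equality by \eqref{eq:right}. The operators $W_{0,k}=(Y\theta)^k$ and $W_{k,0}=(Y\theta^2)^k$ are monotone. We proceed by induction on $r$. Let $r,i\geq1$ with $r+i=k+1$, and put
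$$W=W_{r-1,i},\qquad W'=W_{r,i-1}.$$
Assuming that $W$ is monotone, we prove \eqref{eq:R} for $(r,i)$ and then show that $W'$ is monotone.

Multiplying the first inequality of \eqref{eq:sand} on the right by $\theta$ gives $W\theta\lez W'$. Since $W$ is monotone, \eqref{eq:comm} yields
$$WY\theta\lez W\theta Y\lez W'Y.$$
The polynomial $WYf$ interlaces $WY\theta f$, because $f\prec\theta f$ and $WY$ is monotone. It also interlaces $W'Yf$, by \eqref{eq:int} applied to $\theta Yf$. Now \eqref{eq:right} and Lemma~\ref{le:basic}(iii) give \eqref{eq:R} for $(r,i)$.

If $i=1$, then $W'=W_{k,0}$ is monotone. Let $i\geq2$. Inequality \eqref{eq:sand}, with $(r+1,i-1)$ in place of $(r,i)$, gives $K_{r,i-1}\theta\lez\theta K_{r,i-1}$. Multiplying on the right by $\theta$, we get $W'\theta\lez\theta W'$. Combining the same inequality with \eqref{eq:L} and \eqref{eq:R}, we get
\begin{equation}\label{eq:key}
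YW'=YK_{r,i-1}\theta\lez Y\theta K_{r,i-1}\lez K_{r,i}\lez W'Y.
\end{equation}
As $W'$ is admissible and $W'1=0$, Lemma~\ref{le:crit} shows that $W'$ is monotone.

\smallskip
\emph{Step 3: conclusion.} Let $r,i\geq1$ and $r+i=k+2$. By \eqref{eq:L} and \eqref{eq:comm},
$$K_{r,i-1}\lez Y\theta^2K_{r-1,i-1}\lez\theta Y\theta K_{r-1,i-1}\lez\theta K_{r-1,i},$$
and by \eqref{eq:R},
$$K_{r-1,i}\,\theta\lez W_{r-1,i-1}Y\theta\lez K_{r,i-1}.$$
This proves \eqref{eq:sand}. By Step~2 the operator $W_{r-1,i-1}Y$ is monotone, so $W_{r-1,i-1}Yf\prec W_{r-1,i-1}Y\theta f$. Using \eqref{eq:R} again, we obtain
$$
YK_{r-1,i}\lez YW_{r-1,i-1}Y\lez W_{r-1,i-1}Y\theta\lez K_{r,i-1}\lez\theta K_{r-1,i}\lez XK_{r-1,i}.
$$
By Lemma~\ref{le:basic}(i), this proves \eqref{eq:int} and completes the induction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:GLZ}}]
In this proof $F_{k,i}$ stands for $F_{k,i}(y;0)$. By \eqref{eq:F},
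$$F_{k,i}=W_{k-i,i}\,Y=K_{k-i,i}(XY).$$
So Proposition~\ref{pr:main} shows that all zeros of $F_{k,i}$ lie in $[-1,0]$, and that $F_{k,i+1}\prec F_{k,i}$ for $i<k$. Since $P_k^{(i)}(0)\neq0$, Lemma~\ref{le:ends} shows that $0$ is a simple zero of $F_{k,i}$ and that $-1$ is a zero of multiplicity exactly $k+1$. The other $2k-i-1$ zeros lie in $(-1,0)$. Hence $A_{k,i}(x)$ has $2k-i$ real nonpositive zeros, and $A_{k,i+1}(x)\prec A_{k,i}(x)$.

We show by induction on $k$ that the zeros in $(-1,0)$ are simple. This is clear for $k=1$. For $k\geq2$ we have $F_{k,i}=XY^2G'$, where $G=\theta F_{k-1,i}+F_{k-1,i-1}$ and terms with an index out of range are zero. If $i=k$, then $G=F_{k-1,k-1}$. If $i<k$, then $F_{k-1,i}\prec G$, as in Step~1 above. In either case $G$ is real-rooted and its zeros in $(-1,0)$ have multiplicity at most two. A multiple zero of $G'$ would be a zero of $G$ of multiplicity at least three, so $G'$ has none in $(-1,0)$.
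\end{proof}

We shall need the last interlacing to be strict. This also follows from~\cite{MW}, but the proof is short.

\begin{lemma}\label{le:top}
The polynomials $F_{k,k}(y;0)$ and $F_{k,k-1}(y;0)$ have no common zero in $(-1,0)$.
\end{lemma}

\begin{proof}
Let $V=Y\theta$, and put
$$u=V^{k-1}Y,\qquad v=\sum_{a=0}^{k-1}V^a\theta V^{k-1-a}Y.$$
The two polynomials in the statement are $XY^2u'$ and $XY^2v'$. Since $V^a$ is monotone, $u$ interlaces every term of $v$, and so $u\prec v$. Suppose that $u'(y_0)=v'(y_0)=0$ with $-1<y_0<0$. By Theorem~\ref{th:GLZ}, $u$ has no multiple zero in $(-1,0)$, so $u(y_0)\neq0$. Then $(v/u)'(y_0)=0$, which contradicts \eqref{eq:pick}.
\end{proof}

\section{PF properties of the derivatives}\label{sec:PF}

We fix $k\geq1$. Let $\var(a_0,a_1,\ldots)$ be the number of sign changes in a real sequence after its zero terms are deleted. This number does not increase when we pass to partial sums or to a limit. The classical theorems used below can be found in~\cite{RS}.

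\subsection{An upper bound}

\begin{lemma}\label{le:upper}
Let $0\leq i<k$ and $z\in\R$.
\begin{itemize}
\item[(i)] If $z>\rho_{k,i}$, then $g_{k,i}(n;-z)<0$ for some $n$.
\item[(ii)] The polynomial $A_{k,i}(x;z)$ has at most $2k-i-1-m_{k,i}(z)$ negative zeros, counted with multiplicity.
\end{itemize}
\end{lemma}

\begin{proof}
For $M\geq k$ write $E_M=E_{k,M}$ and $D_M=E_{k-1,M}$. These are polynomials in $z$ of degrees $k$ and $k-1$. We first show that their zeros are real, and that the zeros of $D_M$ strictly interlace both those of $E_M$ and those of $E_{M+1}$. Let
$$q(\lambda)=\Bigl(\frac d{d\lambda}\Bigr)^{M-k}\prod_{j=1}^M(\lambda+w_j),$$
so that $q(0)=(M-k)!\,E_M$ and $q'(0)=(M-k+1)!\,D_M$.

If $\operatorname{Im}z<0$, then every $w_j$ lies in the open upper half-plane. By the Gauss-Lucas theorem, the zeros of $q$ lie in the open lower half-plane, and hence so does $q'(0)/q(0)$. Thus $E_M$ and $D_M$ do not vanish at $z$, and both
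$$\frac{E_M}{D_M}\qquad\text{and}\qquad\frac{E_{M+1}}{D_M}=\frac{E_M}{D_M}+w_{M+1}$$
have positive imaginary part. By the Hermite-Biehler theorem, the zeros are real and interlace weakly. A common real zero of $D_M$ and $E_M$ would make $0$ a multiple zero of $q$. It would then be a multiple zero of the real-rooted polynomial $\prod_j(\lambda+w_j)$, which is impossible because at most one $w_j$ vanishes. By \eqref{eq:E}, $D_M$ and $E_{M+1}$ have no common zero either.

Put $G_M=(-1)^iE_M^{(i)}$. Strict interlacing is preserved by differentiation (V.~Markov's lemma). So the zeros of $G_M$ are real and simple, and the zeros of $D_M^{(i)}$ strictly interlace those of $G_M$ and those of $G_{M+1}$. Also, $G_M$ is positive to the left of its smallest zero, and $G_k$ is a constant multiple of $P_k^{(i)}$. As $M\to\infty$,
$$M^{-3k}E_M(M\zeta)\longrightarrow\frac1{k!}\Bigl(\frac13-\frac\zeta2\Bigr)^k,$$
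so all zeros of $E_M$, and hence of $G_M$, tend to $+\infty$. Let $\nu_M$ be the number of zeros of $G_M$ smaller than $z$. We have shown that $|\nu_{M+1}-\nu_M|\leq1$, and that $\nu_M=0$ for large $M$.

(i) Here $\nu_k\geq1$. Take the largest $M$ with $\nu_M\geq1$. Then $z$ is larger than the smallest zero of $G_M$, but not larger than the smallest zero of $G_{M+1}$. The latter is strictly smaller than every other zero of $G_M$. So $G_M(z)<0$, and the claim follows from \eqref{eq:rec}.

(ii) Write $A_{k,i}(x;z)=\sum_{j=1}^{2k-i}a_jx^j$. Suppose first that no $G_M$ vanishes at $z$. Then $G_M(z)$ has the sign $(-1)^{\nu_M}$, so the sequence $\{G_M(z)\}_{M\geq k}$ has at least $\nu_k=m_{k,i}(z)$ sign changes. By \eqref{eq:rec}, this sequence arises, up to a positive factor, from $a_{2k-i},\ldots,a_1,0,0,\ldots$ by taking partial sums repeatedly. Hence $\var(a_1,\ldots,a_{2k-i})\geq m_{k,i}(z)$, and therefore
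$$\var\bigl(-a_1,a_2,-a_3,\ldots,(-1)^{2k-i}a_{2k-i}\bigr)\leq2k-i-1-m_{k,i}(z).$$
Only countably many $z$ were excluded. As $m_{k,i}$ is right-continuous, the last inequality extends to them by taking limits from the right. Descartes' rule of signs now gives (ii).
\end{proof}

\subsection{The zeros as functions of $z$}

We first prove Theorem~\ref{th:count} for $i=0$. The lower bound comes from Rolle's theorem, as in \cite{Egge,LZ}.

\begin{lemma}\label{le:pure}
For $z\geq0$, the polynomial $F_k(y;z)$ has exactly $2k-1-m_{k,0}(z)$ zeros in $(-1,0)$, all of them simple.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero polynomial divisible by $XY^b$, where $b\geq1$, with $N$ distinct zeros in $(-1,0)$. On this interval $\theta(|x|^zf)=|x|^z(\theta+z)f$. The function $|x|^zf$ tends to $0$ as $y\to0$, and also as $y\to-1$ if $b>z$. So $(\theta+z)f$ has at least $N$ distinct zeros in $(-1,0)$, and at least $N+1$ if $b>z$. It is again divisible by $XY^b$. In particular, $\theta f$ has at least $N+1$ distinct zeros in $(-1,0)$.

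Now $F_j=Y(\theta+z)\theta F_{j-1}$, where $\theta F_0=XY$ and $F_{j-1}$ is divisible by $XY^j$ for $j\geq2$. By induction, $F_k$ has at least
$$k-1+\#\{1\leq j\leq k: j>z\}=2k-1-m_{k,0}(z)$$
distinct zeros in $(-1,0)$. Lemma~\ref{le:upper}(ii) finishes the proof.
\end{proof}

Denote these zeros by $y_1(z)>y_2(z)>\cdots$. Then $y_j$ is defined on $[0,b_j)$, where $b_j=\infty$ for $j<k$ and $b_j=2k-j$ for $k\leq j\leq2k-1$. The polynomial $F_{k,k}$ does not depend on $z$. Let $s_1>\cdots>s_{k-1}$ be its zeros in $(-1,0)$, which are simple, and put $s_j=-1$ for $j\geq k$. We claim that
\begin{equation}\label{eq:branch}
y_j\ \text{is continuous on }[0,b_j)\qquad\text{and}\qquad\lim_{z\uparrow b_j}y_j(z)=s_j.
\end{equation}
Indeed, as $z$ varies near a given $z_0\geq0$, the simple zeros of $F_k(y;z_0)$ in $(-1,0)$ move continuously. By \eqref{eq:at0}, any further zero in $(-1,0)$ must be close to $-1$. This proves the continuity, and the limit for $j\geq k$. For $j<k$ the limit follows from $z^{-k}F_k(y;z)\to F_{k,k}$ as $z\to\infty$.

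We now fix $y$ and regard $F_k(y;z)$ as a polynomial in $z$. Theorem~\ref{th:GLZ} implies that Descartes' rule is exact for it. Let $N_i(y)$ be the number of zeros of $F_{k,i}(\,\cdot\,;0)$ in the open interval $(y,0)$.

\begin{lemma}\label{le:exact}
For every $y\in(-1,0)$, the number of distinct positive zeros of $z\mapsto F_k(y;z)$ equals
$$v(y):=\var\bigl(F_{k,0}(y;0),F_{k,1}(y;0),\ldots,F_{k,k}(y;0)\bigr).$$
\end{lemma}

\begin{proof}
Let $\epsilon=1$ if $y$ is one of $s_1,\ldots,s_{k-1}$, and $\epsilon=0$ otherwise. Take $y'$ slightly larger than $y$. Then $F_{k,i}(y';0)$ has the sign $(-1)^{N_i(y)+1}$. By Theorem~\ref{th:GLZ}, each difference $N_i(y)-N_{i+1}(y)$ is $0$ or $1$. Hence, for $l\leq k$,
$$\var\bigl(F_{k,0}(y';0),\ldots,F_{k,l}(y';0)\bigr)=N_0(y)-N_l(y).$$
If $\epsilon=0$, we take $l=k$ and let $y'\to y$. If $\epsilon=1$, then $F_{k,k}(y;0)=0$, and $N_{k-1}(y)=N_k(y)+1$ by interlacing and Lemma~\ref{le:top}; we take $l=k-1$ and let $y'\to y$. In both cases
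$$v(y)\leq N_0(y)-N_k(y)-\epsilon.$$

For each $j$ with $N_k(y)+\epsilon<j\leq N_0(y)$ we have $s_j<y<y_j(0)$. By \eqref{eq:branch}, there is a $z\in(0,b_j)$ with $y_j(z)=y$. Different $j$ give different $z$, because the numbers $y_j(z)$ are distinct for each $z$. So $F_k(y;\cdot)$ has at least $v(y)$ distinct positive zeros. By Descartes' rule it has at most $v(y)$.
\end{proof}

It follows that the derivatives in $z$ behave like a Sturm sequence in $y$.

\begin{lemma}\label{le:sturm}
Let $-1<y<0$ and $z>0$. No two consecutive terms of
$$F_{k,0}(y;z),\ F_{k,1}(y;z),\ \ldots,\ F_{k,k}(y;z)$$
both vanish. If $F_{k,i}(y;z)=0$ with $0<i<k$, then $F_{k,i-1}(y;z)F_{k,i+1}(y;z)<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:top}, the polynomial $p(t)=F_k(y;t)$ has degree $d\in\{k-1,k\}$. Its derivative $p^{(d)}$ is a nonzero constant. We follow the usual proof of the Budan-Fourier theorem. The function
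$$\sigma(t)=\var\bigl(p(t),p'(t),\ldots,p^{(d)}(t)\bigr)$$
is right-continuous and nonincreasing. It equals $v(y)$ at $t=0$ and vanishes for large $t$. At a point $t$, its drop is the sum of the contributions of the maximal blocks of vanishing terms $p^{(i)}(t)=\cdots=p^{(i+l-1)}(t)=0$. A block with $i=0$ contributes $l$. A block with $i\geq1$ contributes at least $2$, unless $l=1$ and $p^{(i-1)}(t)p^{(i+1)}(t)<0$, in which case it contributes nothing.

By Lemma~\ref{le:exact}, the distinct positive zeros of $p$, counted once each, already account for the total drop $v(y)$. So at every $t>0$ all blocks have length one, and those with $i\geq1$ have neighbors of opposite signs.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:count}}]
The cases $z=0$ and $i=k$ are contained in Theorem~\ref{th:GLZ}. Fix $z>0$ and $i<k$. For those $y\in(-1,0)$ at which none of $F_{k,i}(y;z),\ldots,F_{k,k}(y;z)$ vanishes, put
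$$\tau(y)=N_k(y)+\var\bigl(F_{k,i}(y;z),F_{k,i+1}(y;z),\ldots,F_{k,k}(y;z)\bigr).$$
We examine how $\tau$ changes as $y$ decreases through one of the finitely many excluded points. By Lemma~\ref{le:sturm}, the terms that vanish there are not adjacent, so we may treat them separately.
\begin{itemize}
\item A zero of $F_{k,j}$ with $i<j<k$ has no effect, because the two neighboring terms have opposite signs.
\item At a zero $s_l$ of $F_{k,k}$ we have $F_{k,k-1}(s_l;z)=F_{k,k-1}(s_l;0)\neq0$. So near $s_l$ the last two terms have the same signs as for $z=0$. As in the proof of Lemma~\ref{le:exact}, these signs are opposite just to the right of $s_l$. Since $s_l$ is a simple zero, they agree just to the left. The loss of this sign change cancels the increase of $N_k$.
\item A zero of $F_{k,i}$ changes $\tau$ by at most one.
\end{itemize}

For $y$ close to $0$, all the terms are negative by \eqref{eq:at0}, so $\tau(y)=0$. For $y$ close to $-1$, we have $N_k(y)=k-1$, and \eqref{eq:at1} gives
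$$\tau(y)\geq k-1+\var\bigl(P_k^{(i)}(z),\ldots,P_k^{(k)}(z)\bigr)\geq k-1+\bigl(k-i-m_{k,i}(z)\bigr).$$
The last step is Descartes' rule, since $P_k^{(i)}$ has $k-i-m_{k,i}(z)$ zeros larger than $z$. Hence $F_{k,i}(y;z)$ has at least $2k-i-1-m_{k,i}(z)$ distinct zeros in $(-1,0)$. Together with Lemma~\ref{le:upper}(ii), this proves the theorem.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:PF}}]
By Lemmas~\ref{le:PF}, \ref{le:ends} and~\ref{le:rec}, each of (i) and (ii) holds if and only if all zeros of $A_{k,i}(x;z)$ are real and nonpositive. So (i) and (ii) are equivalent.

If $0\leq z<\rho_{k,i}$, then $A_{k,i}(x;z)$ has $2k-i-1$ negative zeros by Theorem~\ref{th:count}. It also vanishes at $x=0$ and has degree at most $2k-i$, so it has no other zeros. Thus (i) holds for these $z$. It holds for $z=\rho_{k,i}$ as well, because minors depend continuously on $z$. If $z>\rho_{k,i}$, then the sequence in (ii) has a negative term by Lemma~\ref{le:upper}(i), so (ii) fails.
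\end{proof}

\subsection{An open problem}\label{sec:open}

Our argument does not reach negative $z$. The Budan-Fourier argument only carries information from $z=0$ to larger $z$. One could try to repeat Section~\ref{sec:real} with the letters $Y\theta(\theta+z)$ and $Y\theta$. But then \eqref{eq:sand} would move $\theta+z$ across $K_{r,i}$, whereas \eqref{eq:key} needs to move $\theta$.

\begin{conjecture}
For $0\leq i\leq k$ and $-1\leq z<0$, the sequence $\{f_{k,i}(n;z)\}_{n\geq0}$ is a PF sequence.
\end{conjecture}

For $i=0$ this is due to Lin and Zeng~\cite{LZ}, and for $i=k$ it follows from Theorem~\ref{th:GLZ}. For $i=k-1$ it follows from Theorem~\ref{th:GLZ}, Lemma~\ref{le:basic}(ii) and \eqref{eq:at0}, because $F_{k,k-1}(y;z)=F_{k,k-1}(y;0)+kzF_{k,k}$.

\begin{remark}
For a single kind of numbers, $-1$ need not be the left endpoint of the PF range. By Table~\ref{tab}, $A_{2,0}(x;-1)=4x^2(1+6x+3x^2)$, and the coefficient of $x$ in $A_{2,0}(x;z)$ is $(1+z)^2$. So for $z$ slightly smaller than $-1$ all zeros of $A_{2,0}(x;z)$ are still real and nonpositive, and $\{\JS(2+n,n;z)\}_{n\geq0}$ is a PF sequence. This is consistent with \cite[Theorem~1.1]{LZ}, read as a statement about the two kinds together, since the sequence of the first kind is not PF for such $z$.
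\end{remark}

\end{document}
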